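\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\iso}{\cong}
\newcommand{\op}[1]{{#1}^{\textnormal{op}}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Glob}{\widehat{\G}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Nat}{\textnormal{Nat}}

\begin{document}

\title{Distributive laws for higher operads via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weber's braided and symmetric higher operads owe their existence to
his theorem that a pullback preserving $2$-monad on $\Cat$,
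applied dimensionwise to globular categories,
distributes with the $2$-monad of any basic higher operad.
A short proof of this theorem is given, which uses no nerve theorem,
sites or sketches.
The distributive law is obtained as the unique extension of an identity map
to a family natural in the pullback preserving $2$-functor,
and its axioms follow from uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Higher operads were introduced by Michael Batanin \cite{Bat98}
in order to define weak $\omega$-categories.
Mark Weber \cite{Web05} placed them in a common framework
with the operads of algebraic topology,
by attaching a notion of operad to each $2$-monad on a $2$-category with finite products.
Non-symmetric, braided and symmetric operads come from
the $2$-monads $\ca M$, $\ca B$ and $\ca S$ on $\Cat$
for plain, braided and symmetric strict monoidal categories.
Batanin's operads come from the strict $\omega$-category
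$2$-monad $\ca T$ on globular categories.

To have braided or symmetric higher operads, one must compose these $2$-monads.
This is made possible by the main theorem of \cite{Web05}
(Theorem 7.13; our numbering is that of the arXiv version).
It says that if $C$ is a pullback preserving $2$-monad on $\Cat$,
$C_{\G}$ is its dimensionwise extension to globular categories,
and $R$ is the $2$-monad of a basic higher operad, for instance $\ca T$,
then there is a distributive law $RC_{\G} \rightarrow C_{\G}R$.

Weber's proof starts from the nerve theorem of Clemens Berger \cite{Ber02},
which describes the algebras of the operad as presheaves satisfying a sheaf condition.
The covering sieves are then analysed so as to obtain a finite connected limit sketch,
and $C$ is applied to the models of this sketch.
One can now shorten that argument.
The general nerve theorem of \cite{Web07} has a concise proof in \cite{BMW12},
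and its Segal condition can take the place of the sieves.
Even so, one must show that the monad of the operad has arities,
prove the nerve theorem,
and carry the lifting of $C_{\G}$ back across the resulting equivalence.

The proof given here keeps only the elementary inputs of that argument:
the standard description of the strict $\omega$-category monad,
and the preservation of finite connected limits by $C$.
Everything else is replaced by the Yoneda lemma.
The idea is to forget that $C$ is a $2$-monad,
and let it vary over all pullback preserving $2$-functors.
A family of functors $CA \rightarrow CB$ which is $2$-natural in $C$
must be $Cg$ for a unique $g:A \rightarrow B$,
and so it is determined by its value at the identity $2$-functor.
In each dimension, $RC_{\G}X$ and $R^2C_{\G}X$ are coproducts
of categories of the form $CA$.
Thus it is enough to define the distributive law,
and to check the equations required of it,
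when $C$ is the identity, and in that case there is nothing to do.
In particular we never compute a source, a target or a substitution in the operad.

The method has precedents in the theory of functional programming.
A \emph{traversal} of an endofunctor $T$ of $\Set$ \cite{MP08}
is a family of maps $TF \rightarrow FT$ indexed by applicative functors $F$.
Jaskelioff and Rypacek \cite{JR12} require such families to be natural in $F$
and to respect identities and composites.
They construct them for sums of finite powers,
and they deduce compatibility with the unit and multiplication of a commutative monad.
The last paragraph of our proof of (\ref{thm:main}) is this deduction.
The double use of the Yoneda lemma to classify families natural in a functor
is also known, and (\ref{lem:yoneda}) is a simple $\Cat$-enriched form
of the argument of Jaskelioff and O'Connor \cite[Section 3]{JO15}.
Related distributive laws, between operadic and commutative monads on $\Set$,
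are constructed in \cite{MM07} and \cite{FTMH26}.
Traversals are not unique, since a list may be traversed in either direction.
What we add is the observation that for higher operads and pullback preserving
$2$-functors the family \emph{is} unique,
and that this uniqueness proves Weber's theorem.

Throughout, $\Set$ and $\Cat$ refer to one arbitrary universe.
In \cite{Web05} the operad is extended to a larger universe before $R$ is formed.
The extension is again a basic higher operad,
so that case is covered by taking our universe to be the larger one.

Sections (\ref{sec:dist}) and (\ref{sec:operads}) fix the definitions
and record the shape of the $2$-functors $R$ and $R^2$.
The uniqueness principle is proved in section (\ref{sec:families}),
and the theorem in section (\ref{sec:main}).

\section{$2$-monads and distributive laws}\label{sec:dist}

All $2$-functors, $2$-natural transformations and limits in this paper are strict.
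The following is the definition of Beck \cite{Bec69},
read in the $2$-category of $2$-categories as in \cite{Str72}.

\begin{definition}\label{def:dist}
Let $(R,\eta^R,\mu^R)$ and $(S,\eta^S,\mu^S)$ be $2$-monads on the same $2$-category.
A \emph{distributive law} is a $2$-natural transformation
$\lambda:RS \rightarrow SR$ such that for all objects $X$,
\begin{align}
\lambda_X \circ \eta^R_{SX} &= S\eta^R_X, \tag{D1} \\
\lambda_X \circ \mu^R_{SX} &= S\mu^R_X \circ \lambda_{RX} \circ R\lambda_X, \tag{D2} \\
\lambda_X \circ R\eta^S_X &= \eta^S_{RX}, \tag{D3} \\
\lambda_X \circ R\mu^S_X &= \mu^S_{RX} \circ S\lambda_X \circ \lambda_{SX}. \tag{D4}
\end{align}
If one exists, $S$ is said to \emph{distribute with} $R$.
\end{definition}

Such a $\lambda$ makes $SR$ a $2$-monad.
It determines, and is determined by, a lifting of the $2$-monad $S$
to strict $R$-algebras,
which sends $(X,a)$ to $(SX, Sa \circ \lambda_X)$.

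\section{Basic higher operads}\label{sec:operads}

A \emph{globular set} $Z$ is a sequence of sets $Z_n$ ($n \in \N$) of \emph{$n$-cells},
with functions $s,t:Z_{n+1} \rightarrow Z_n$ satisfying $ss=st$ and $ts=tt$.
Globular sets form a presheaf category $\Glob = [\op \G,\Set]$.
The relations $s(z) \leq z \leq t(z)$ generate a preorder on the set of all cells of $Z$,
and $Z$ is a \emph{globular cardinal} when this preorder is a linear order
which is finite and non-empty.
Let $\Tr_n$ contain one representative of each isomorphism class
of globular cardinals with no cells above dimension $n$.

A natural transformation is \emph{cartesian} when its naturality squares are pullbacks.
We use the standard description of the strict $\omega$-category monad $\ca T_0$
on $\Glob$, for which see \cite{Bat98}, \cite{Str00}
or \cite[Chapter 8 and Appendix F]{Lei04}:
the functor $\ca T_0$ preserves pullbacks,
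its unit and multiplication are cartesian, and naturally in $Z$ one has
\[ (\ca T_0Z)_n = \sum_{W \in \Tr_n} \Glob(W,Z). \]

\begin{definition}
A \emph{basic higher operad} is a monad $R_0$ on $\Glob$
equipped with a cartesian monad morphism $\phi_0:R_0 \rightarrow \ca T_0$.
\end{definition}

We fix one for the rest of the paper.
Write $\ca K = [\op \G,\Cat]$ for the $2$-category of \emph{globular categories},
which are the same as categories internal to $\Glob$.
Globular sets are regarded as discrete objects of $\ca K$.
As $\phi_0$ is cartesian, $R_0$ preserves pullbacks.
So applying $R_0$ to internal categories, functors and natural transformations
gives a $2$-monad $(R,\eta^R,\mu^R)$ on $\ca K$.

\begin{lemma}\label{lem:sum}
Let $F$ be $1_{\ca K}$, $R$ or $R^2$, and let $n \in \N$.
There is a set-indexed family of globular cardinals $W_p$ such that,
$2$-naturally in $X \in \ca K$,
\[ (FX)_n \iso \sum_p \ca K(W_p,X). \]
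\end{lemma}

\begin{proof}
The $2$-functor $F$ is induced by the endofunctor $F_0 = 1$, $R_0$ or $R_0^2$ of $\Glob$.
In each case there is a cartesian transformation $F_0 \rightarrow \ca T_0$,
namely the unit of $\ca T_0$, or $\phi_0$,
or $\ca T_0\phi_0 \circ \phi_0R_0$ followed by the multiplication of $\ca T_0$.
For $p \in (F_01)_n$ let $W_p$ be its image in $(\ca T_01)_n = \Tr_n$.
The naturality square at $Z \rightarrow 1$ is a pullback, so
$(F_0Z)_n \iso \sum_p \Glob(W_p,Z)$ naturally in $Z$.

Now take $Z$ to be the globular set of objects, of arrows, or of composable pairs of $X$.
Then $\Glob(W_p,Z)$ is the set of objects, of arrows, or of composable pairs
of $\ca K(W_p,X)$.
The structure of an internal category, functor or natural transformation
consists of maps between such globular sets,
so naturality in $Z$ gives a $2$-natural isomorphism of categories.
\end{proof}

\section{Families natural in a $2$-functor}\label{sec:families}

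Let $\ca P$ be the $2$-category of pullback preserving $2$-functors
$\Cat \rightarrow \Cat$,
with all $2$-natural transformations and modifications between them.
It contains the identity $2$-functor $I$ and the representables $[A,-]$,
and is closed under composition.
For $C \in \ca P$ define $C_{\G}:\ca K \rightarrow \ca K$ by $C_{\G}X = C \circ X$.
We abbreviate $C_{\G}X$ to $CX$, so that $(CX)_n = C(X_n)$.
For a fixed category or globular category $X$,
the assignment $C \mapsto CX$ is a $2$-functor on $\ca P$.

\begin{definition}
Let $\Phi$ and $\Psi$ be parallel $2$-functors with domain $\ca P$.
A \emph{family} $\Phi C \rightarrow \Psi C$ is a $2$-natural transformation
$\Phi \rightarrow \Psi$.
The category of families and modifications is denoted $\Nat_C(\Phi C,\Psi C)$.
\end{definition}

We need the $\Cat$-enriched Yoneda lemma \cite[Section 2.4]{Kel82}:
for a category-valued $2$-functor $\Psi$ on a $2$-category $\ca L$, and $H \in \ca L$,
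evaluation at $1_H$ is an isomorphism, $2$-natural in $\Psi$,
from the category of $2$-natural transformations $\ca L(H,-) \rightarrow \Psi$
and modifications to the category $\Psi H$.

\begin{lemma}\label{lem:yoneda}
For categories $A$ and $B$, evaluation at $I$ is an isomorphism
\[ \Nat_C(CA,CB) \iso [A,B], \]
whose inverse sends $g$ to the family $Cg$.
\end{lemma}

\begin{proof}
Put $H = [A,-] \in \ca P$.
The Yoneda lemma for $\Cat$ gives $CA \iso \ca P(H,C)$, $2$-naturally in $C$,
where $c$ corresponds to the transformation $g \mapsto (Cg)(c)$.
The Yoneda lemma for $\ca P$ then gives
\[ [A,B] = HB \iso \Nat_C(\ca P(H,C),CB) \iso \Nat_C(CA,CB). \]
This isomorphism sends an object or arrow $g$ of $[A,B]$ to $(Cg)_C$,
whose value at $I$ is $g$.
\end{proof}

The next lemma is the only place where we use that $C$ preserves pullbacks.
Its proof is the standard argument for finite connected limits; compare \cite{Par90}.

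\begin{lemma}\label{lem:limit}
For a globular cardinal $W$ and $X \in \ca K$, the comparison functor
\[ \kappa:C\ca K(W,X) \rightarrow \ca K(W,CX) \]
is invertible and $2$-natural in $C \in \ca P$.
\end{lemma}

\begin{proof}
The category $\ca K(W,X)$ is the limit of the diagram
which has a copy of $X_m$ for each $m$-cell $w$ of $W$,
and for $m>0$ the functors $s$ and $t$ from the copy at $w$
to the copies at $s(w)$ and $t(w)$.
If $\pi_w$ are the projections, then $\kappa$ has components $C\pi_w$,
and so is $2$-natural in $C$.
The diagram is finite and connected,
because the relations $s(w) \leq w \leq t(w)$ generate
a non-empty finite linear order on its vertices.
Now $C$ factors as
\[ \Cat \rightarrow \Cat/C1 \rightarrow \Cat. \]
The first functor preserves pullbacks and the terminal object, hence all finite limits,
and the second, being the projection from a slice, preserves connected limits.
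Thus $\kappa$ is invertible.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $F$ be $1_{\ca K}$, $R$ or $R^2$, and let $X,Y \in \ca K$.
Then evaluation at $I$ is an isomorphism
\[ \Nat_C(FCX,CY) \iso \ca K(FX,Y). \]
\end{proposition}

\begin{proof}
Fix $n$, take $W_p$ as in (\ref{lem:sum}), and put $A_p = \ca K(W_p,X)$.
By (\ref{lem:sum}) and (\ref{lem:limit}),
$(FCX)_n \iso \sum_p CA_p$, $2$-naturally in $C$.
So by (\ref{lem:yoneda}), for any category $B$, evaluation at $I$ is an isomorphism
\begin{equation}\label{eq:level}
\Nat_C((FCX)_n,CB) \iso \prod_p \Nat_C(CA_p,CB) \iso \prod_p [A_p,B] \iso [(FX)_n,B].
\end{equation}
An object (or arrow) of $\Nat_C(FCX,CY)$ is a sequence of objects (or arrows)
$\tau_n$ of $\Nat_C((FCX)_n,CY_n)$ satisfying
$s\tau_{n+1} = \tau_ns$ and $t\tau_{n+1} = \tau_nt$.
By (\ref{eq:level}) the $\tau_n$ correspond bijectively to their values at $I$.
The equations are equations in $\Nat_C((FCX)_{n+1},CY_n)$,
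so by (\ref{eq:level}) again they hold if and only if they hold at $I$.
\end{proof}

\section{Distributive laws for higher operads}\label{sec:main}

\begin{theorem}[Weber \cite{Web05}]\label{thm:main}
For every basic higher operad $\phi_0:R_0 \rightarrow \ca T_0$
and every $2$-monad $(C,\eta,\mu)$ on $\Cat$
whose underlying $2$-functor preserves pullbacks,
there is a distributive law $RC_{\G} \rightarrow C_{\G}R$.
\end{theorem}

\begin{proof}
To begin with let $C$ vary over $\ca P$.
By (\ref{prop:unique}), for each $X \in \ca K$ there is a unique family
\[ \lambda^C_X:RCX \rightarrow CRX
\qquad \textnormal{with} \qquad \lambda^I_X = 1_{RX}. \]
Let $f$ be an object or arrow of $\ca K(X,Y)$, let $D \in \ca P$,
and consider the following equations.
\begin{align*}
\lambda^C_Y \circ RCf &= CRf \circ \lambda^C_X
&& \textnormal{in } \Nat_C(RCX,CRY), \\
\lambda^C_X \circ \eta^R_{CX} &= C\eta^R_X
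&& \textnormal{in } \Nat_C(CX,CRX), \\
\lambda^C_X \circ \mu^R_{CX} &= C\mu^R_X \circ \lambda^C_{RX} \circ R\lambda^C_X
&& \textnormal{in } \Nat_C(R^2CX,CRX), \\
\lambda^{CD}_X &= C\lambda^D_X \circ \lambda^C_{DX}
&& \textnormal{in } \Nat_C(RC(DX),C(DRX)).
\end{align*}
Each side lies in the category shown,
because $R$ and $C \mapsto CD$ are $2$-functors
and $\eta^R$ and $\mu^R$ are $2$-natural.
At $C=I$ the equations read
\[ Rf = Rf, \qquad \eta^R_X = \eta^R_X, \qquad
\mu^R_X = \mu^R_X, \qquad \lambda^D_X = \lambda^D_X. \]
So by (\ref{prop:unique}) they hold for all $C$.
The first says that $\lambda^C_X$ is $2$-natural in $X$,
and the second and third are (D1) and (D2).

Now let $(C,\eta,\mu)$ be the given $2$-monad.
Then $\eta:I \rightarrow C$ and $\mu:CC \rightarrow C$ are $1$-cells of $\ca P$.
Naturality of the family $\lambda_X$ at these $1$-cells,
together with the fourth equation for $D=C$, gives
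\begin{align*}
\lambda^C_X \circ R\eta_X &= \eta_{RX} \circ \lambda^I_X = \eta_{RX}, \\
\lambda^C_X \circ R\mu_X &= \mu_{RX} \circ \lambda^{CC}_X
= \mu_{RX} \circ C\lambda^C_X \circ \lambda^C_{CX},
\end{align*}
where $\eta$ and $\mu$ are applied dimensionwise.
These are (D3) and (D4).
\end{proof}

\begin{remark}\label{rem:formula}
The law just constructed is the one in \cite{Web05}.
For $p \in (R_01)_n$ write $j_p:\ca K(W_p,X) \rightarrow (RX)_n$
for the coproduct inclusion.
By (\ref{eq:level}), the restriction of $\lambda^C_X$
to the $p$-th summand of $(RCX)_n$ is
\[ \ca K(W_p,CX) \xrightarrow{\ \kappa^{-1}\ } C\ca K(W_p,X)
\xrightarrow{\ Cj_p\ } C(RX)_n. \]
Hence if $p$ acts on a strict $R$-algebra $X$ by
$a_p:\ca K(W_p,X) \rightarrow X_n$,
then it acts on the lifted algebra $CX$ by $Ca_p \circ \kappa^{-1}$.
The functors $a_p$ are among the structure maps of the nerve of $X$,
so applying $C$ to the nerve gives the same action.
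\end{remark}

\begin{examples}
\begin{enumerate}
\item  Take $C = \ca B$ and $R = \ca T$,
and let $p$ be binary composition of $1$-cells.
An object of $\ca K(W_p,\ca BX)$ is a pair of sequences
$(f_1,\ldots,f_k)$ and $(g_1,\ldots,g_k)$ of objects of $X_1$
with $t(f_i)=s(g_i)$,
and $\lambda$ sends it to the sequence of paths $((f_1,g_1),\ldots,(f_k,g_k))$.
An arrow is a matching pair of labelled braids.
These have the same underlying braid,
and $\lambda$ keeps that braid and pairs the labels on each string.
\item  Since $\lambda^C$ is natural in $C$,
a morphism $C \rightarrow D$ of pullback preserving $2$-monads
commutes with the distributive laws,
and so induces a morphism of $2$-monads $C_{\G}R \rightarrow D_{\G}R$.
In particular one obtains the morphisms
$\ca M_{\G}R \rightarrow \ca B_{\G}R \rightarrow \ca S_{\G}R$
which relate the non-symmetric, braided and symmetric
higher operads of \cite{Web05}.
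\end{enumerate}
\end{examples}

\end{document}
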